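\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Finiteness theorems for equivariant quantizations]{Finiteness theorems for equivariant quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
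\newcommand{\ab}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\Sec}{\mathrm{Sec}}

\begin{document}
\begin{abstract}
Equivariant quantizations have been built for the projective, the conformal and several other Lie algebras and superalgebras of vector fields. We study the converse problem of deciding which Lie algebras admit one. We prove that a transitive Lie algebra of vector fields in $n$ variables that admits an equivariant quantization, for some pair of weights, is finite-dimensional. When the vector fields are algebraic, we prove that each of them is determined by its $2$-jet at one point, and that the algebra has dimension at most $\frac32n(n+1)$. The obstruction comes from comparing the secant and tangential varieties of the image of the moment map.
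\end{abstract}
\maketitle

MSC(2020): 17B66, 17B65, 53D55, 17B35, 14N07

{\bf Keywords:} Equivariant quantization, transitive Lie algebras, orbit method, secant varieties.

\section{Introduction}

Let $\g$ be a Lie algebra of vector fields in $n$ variables. It acts on the space $\D_{\lambda,\mu}$ of differential operators from $\lambda$-densities to $\mu$-densities, and on the associated space of symbols $\S_\delta$, where $\delta=\mu-\lambda$. A \emph{$\g$-equivariant quantization} is an isomorphism of $\g$-modules $\S_\delta\to\D_{\lambda,\mu}$ that is given by differential operators and preserves principal symbols (see Definition \ref{defQ}). If a class of geometric structures carries a canonical quantization, then such a map exists for the symmetry algebra of every structure in the class.

P.~Lecomte and V.~Ovsienko introduced this notion in \cite{LO} and built the quantization for the projective algebra. The conformal algebra was treated in \cite{DLO}, and the simple $|1|$-graded algebras in \cite{BM06}. Curved versions were obtained in \cite{Bor,CS}. P.~Mathonet and F.~Radoux extended the theory to the projective superalgebras in \cite{MR}, and the orthosymplectic case followed in \cite{LMR}.

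Each of these works starts from one well-chosen algebra. The known negative results also concern particular algebras. There is no quantization equivariant under all vector fields \cite{LMT,LO}, in the spirit of the theorem of Groenewold and van Hove. The projective, conformal and related algebras are maximal among algebras of polynomial vector fields \cite{LO,BM01}, so they cannot be enlarged. The contact algebra is studied in \cite{FMP,CO}.

Maximality gives no information about algebras that do not contain one of these examples, and there are many of them. Already in the plane there are transitive algebras of every large dimension, containing fields that vanish to arbitrarily high order. Infinite-dimensional transitive algebras include the solution spaces of arbitrary linear equations with constant coefficients. To our knowledge, no general condition was known that an algebra must satisfy in order to be quantizable. We prove the following two, which hold for all weights $\lambda$ and $\mu$.
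\begin{itemize}
\item If a transitive Lie algebra of vector fields admits an equivariant quantization, then it is finite-dimensional (Theorem \ref{finite}).
\item If moreover the vector fields are algebraic, then none of them except $0$ has a vanishing $2$-jet, and $\dim\g\leqslant\frac32n(n+1)$ (Theorem \ref{order}).
\end{itemize}
The second statement covers polynomial and rational vector fields and all homogeneous spaces of algebraic groups. Thus the fact that the known examples are geometries of order at most two is forced. The order two is optimal, since it is attained by the projective algebra, which has dimension $n(n+2)$.

Both proofs rest on one observation. Through its kernel, a differential operator depends on two points, whereas a symbol depends on one point and a covector. Accordingly, the action of $\g$ on operators is governed by the secant variety of the image of the moment map $T^*M\to\g^*$, and its action on symbols by the tangential variety. An equivariant quantization forces these varieties to coincide, which is a very restrictive condition.

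Several ingredients are borrowed. The relation between degenerate secant varieties and the third fundamental form is classical projective geometry \cite{GH,Lan}. We reach it from the quantum problem through the orbit method for nilpotent Lie algebras \cite{Dix,Con}. In the infinite-dimensional case we use V.~Guillemin's structure theory \cite{Gui68}. The quadratic element of Proposition \ref{witt} is a differentiator in the sense of Y.~Billig and V.~Futorny \cite{BF}. Infinite-dimensional abelian algebras are the hard case, because their elements need not satisfy any algebraic relation. They are treated first, in Section \ref{secab}.

\section{Notation and problem setting}
We work with complex formal power series. A real or complex problem on a manifold is reduced to this setting by taking Taylor expansions at a point and complexifying.

\subsection{Vector fields and densities}
We set $\O=\C[[x^1,\ldots,x^n]]$ and denote by $\Vect_n$ the Lie algebra of formal vector fields $X=\sum X^i\partial_{x^i}$, with its adic topology. For a subalgebra $\g$ and $r\geqslant-1$, we denote by $\g_{(r)}$ the space of elements of $\g$ whose $r$-jet vanishes at the origin, with $\g_{(-1)}=\g$. These spaces have finite codimension and zero intersection, and $[\g_{(r)},\g_{(s)}]\subset\g_{(r+s)}$ whenever $r+s\geqslant-1$. The algebra $\g$ is \emph{transitive} if $\dim\g/\g_{(0)}=n$.

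For $\lambda\in\C$, the module $\F_\lambda$ of $\lambda$-densities is the space $\O$ with the action $L^\lambda_X=X+\lambda\dive X$.

\subsection{Differential operators and symbols}
Let $\D=\O[\partial_{x^1},\ldots,\partial_{x^n}]$ be the algebra of differential operators. We write $\D_{\lambda,\mu}$ for this space with the action
\[\L_XD=L^\mu_X\circ D-D\circ L^\lambda_X .\]
It is filtered by the spaces $\D^k_{\lambda,\mu}$ of operators of order at most $k$. The associated graded module is $\S_\delta=\bigoplus_k\S^k_\delta=\O[\xi_1,\ldots,\xi_n]$, on which $X$ acts by
\begin{equation}\label{LX}
L_X=\sum_iX^i\partial_{x^i}-\sum_{i,j}(\partial_{x^j}X^i)\,\xi_i\partial_{\xi_j}+\delta\dive X .
\end{equation}
We denote by $\sigma_k\colon\D^k_{\lambda,\mu}\to\S^k_\delta$ the principal symbol. The \emph{affine quantization map} $a\,\xi^\alpha\mapsto a\,\partial_x^\alpha$ identifies $\S_\delta$ and $\D_{\lambda,\mu}$ as vector spaces.

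\subsection{Quantizations}
\begin{definition}\label{defQ}
A \emph{quantization} is a linear map $Q\colon\S_\delta\to\D_{\lambda,\mu}$ whose restriction to each $\S^k_\delta$ is a differential operator with values in $\D^k_{\lambda,\mu}$ and is a right inverse of $\sigma_k$. A \emph{symmetry} of $Q$ is a vector field $X$ such that $\L_X\circ Q=Q\circ L_X$. The quantization is \emph{$\g$-equivariant} if every element of $\g$ is a symmetry.
\end{definition}
No bound is assumed on the order of $Q|_{\S_\delta^k}$ in terms of $k$. A quantization is bijective, and its symmetries form a closed subalgebra of $\Vect_n$.

The action of the enveloping algebra $U(\g)$ on $\D_{\lambda,\mu}$ factors through the homomorphism
\[\varrho\colon U(\g)\to\D\otimes\D^{\mathrm{op}},\qquad\varrho(X)=L^\mu_X\otimes1-1\otimes L^\lambda_X .\]

\begin{lemma}\label{ann}
Suppose that a $\g$-equivariant quantization exists. If $u\in U(\g)$ annihilates $\S_\delta$, then $\varrho(u)=0$.
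\end{lemma}
\begin{proof}
The element $u$ annihilates $\D_{\lambda,\mu}$. The algebra $\D$ is simple with center $\C$, as one sees by taking commutators with the $x^i$ and the $\partial_{x^i}$. Hence $\D\otimes\D^{\mathrm{op}}$ is simple, and it acts faithfully on $\D$.
\end{proof}

\section{Abelian algebras of symmetries}\label{secab}
In this section we show that no infinite-dimensional abelian algebra, transitive or not, admits an equivariant quantization. We argue by contradiction, and fix such an algebra $\ab$ together with an $\ab$-equivariant quantization $Q$.

We use twice the Wronskian criterion. In a field with commuting derivations, elements (or tuples of elements) that are linearly independent over the constants have Taylor series that are linearly independent over the whole field.

\subsection{A normal form}
We first move to a generic point. Let $\Bbbk$ be an algebraic closure of the fraction field of $\O$. The map $f\mapsto\sum_\alpha(\partial^\alpha f)x^\alpha/\alpha!$ is a homomorphism $\O\to\Bbbk[[x]]$ that commutes with partial derivatives, those on the right being $\Bbbk$-linear. Apply it to the coefficients of $Q$ and of the elements of $\ab$. Equivariance is preserved, and the $\Bbbk$-span of the image of $\ab$ is infinite-dimensional. Moreover, the values of this image at the origin span a space whose dimension $b$ is the generic rank of $\ab$.

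From now on the ground field is $\Bbbk$. Choose $b$ elements of $\ab$ that are independent at the origin. They commute, so they are the fields $\partial_{y^1},\ldots,\partial_{y^b}$ in suitable formal coordinates $(z^1,\ldots,z^a,y^1,\ldots,y^b)$. Every element of $\ab$ is a combination of these fields and commutes with them. It therefore has the form
\[f(z)\cdot\partial_y=\sum_if^i(z)\partial_{y^i},\]
and we identify it with $f$. These fields are divergence-free.

Let $\xi$ and $\eta$ be the fiber variables dual to $z$ and $y$. We identify operators with symbols by the affine quantization map, and we write
\[\zeta_i=\partial_{y^i},\qquad v^j=\partial_{\xi_j}\]
for these operators acting on symbols. Formula (\ref{LX}) and the Leibniz rule give
\begin{equation}\label{two}
L_f=\zeta\cdot f(z)-\eta\cdot(v\cdot\partial_z)f(z),\qquad
\L_f=(\zeta+\eta)\cdot f(z)-\eta\cdot f(z+v),
\end{equation}
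where $f(z+v)$ is expanded in powers of $v$.

Since $Q$ commutes with the $\zeta_i$, its coefficients do not depend on $y$. We may thus regard the $\zeta_i$ as indeterminates. Let $\KK$ be an algebraic closure of the fraction field of $\Bbbk[[z]][\zeta]$. It carries the derivations $\partial_{z^j}$ and $\partial_{\zeta_i}$, and its field of constants is $\Bbbk$. The operators $Q$, $L_f$ and $\L_f$ act on $\KK[\xi,\eta]$, and we still have $QL_f=\L_fQ$. They preserve the space $V_k$ of polynomials of degree at most $k$ in $(\xi,\eta)$. On $V_k$, the map $Q$ is a bijective differential operator in $z$.

The operators (\ref{two}) belong to the commutative ring $\RR=\KK[\eta][[v]]$. We denote by $(v)$ the ideal generated by the $v^j$. An element of $\RR$ annihilates $V_k$ if and only if it lies in $(v)^{k+1}$.

\subsection{Functions of the symmetries}
For $f\in\ab$, set $h_f=\zeta\cdot f(z)\in\KK$. Choose $f_1,\ldots,f_e\in\ab$ such that the differentials of $s_j=h_{f_j}$, taken with respect to $(z,\zeta)$, form a basis of the $\KK$-span of all the $dh_f$. Let
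\[\FF=\{F\in\KK\colon dF\in\KK\,ds_1+\cdots+\KK\,ds_e\}.\]
This is an algebraically closed subfield that contains every $h_f$. For $F\in\FF$ we write $dF=\sum\partial_jF\,ds_j$. From $\sum d(\partial_jF)\wedge ds_j=0$ we see that the $\partial_j$ are commuting derivations of $\FF$. Their common kernel is $\Bbbk$. We set
\[F(s+\eps)=\sum_\alpha(\partial^\alpha F)\,\eps^\alpha/\alpha! ,\]
where the $\eps_j$ are either indeterminates or elements of $(v)$.

By (\ref{two}), both $L_{f_j}-s_j$ and $\L_{f_j}-s_j$ lie in $(v)$. We can therefore define two ring homomorphisms $\Psi,\widehat\Psi\colon\FF\otimes_\Bbbk U(\ab)\to\RR$ by
\[\Psi(f)=L_f,\quad\Psi(F)=F(L_{f_1},\ldots,L_{f_e}),\qquad
\widehat\Psi(f)=\L_f,\quad\widehat\Psi(F)=F(\L_{f_1},\ldots,\L_{f_e}).\]
Their values preserve every $V_k$.

\begin{proposition}\label{calculus}
We have $Q\Psi(u)=\widehat\Psi(u)Q$ for all $u\in\FF\otimes U(\ab)$. In particular, if $\Psi(u)\in(v)^{k+1}$, then $\widehat\Psi(u)\in(v)^{k+1}$.
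\end{proposition}
\begin{proof}
It suffices to consider $u=F\in\FF$. On $V_k$, the series defining $\Psi(F)$ and $\widehat\Psi(F)$ are finite sums, and $Q$ has finite order. By the Leibniz rule and the chain rule,
\[Q\Psi(F)-\widehat\Psi(F)Q=\sum_\alpha(\partial^\alpha F)\,C_\alpha\quad\mbox{on }V_k,\]
where the sum is finite and the operators $C_\alpha$ do not depend on $F$. By equivariance, the left-hand side vanishes when $F$ is a monomial in $s_1,\ldots,s_e$. Induction on $|\alpha|$ then gives $C_\alpha=0$ for all $\alpha$. The last assertion follows because $Q(V_k)=V_k$.
\end{proof}

\subsection{Symmetries with a high order of contact}
To $X=\sum F_i\otimes g_i\in\FF\otimes\ab$ we attach the series
\[H_X(\eps)=\sum_iF_i\,h_{g_i}(s+\eps)\in\FF[[\eps_1,\ldots,\eps_e]].\]
By the Wronskian criterion, these series form an infinite-dimensional $\FF$-vector space $\HH$. We denote by $H_j$ the homogeneous part of degree $j$ of a series $H$.

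\begin{lemma}\label{contact}
There are a nonzero linear form $\ell(\eps)$ over $\FF$ and an integer $c\geqslant0$ with the following property. For every $r\geqslant c$, the space $\HH$ contains a series
\[H^{(r)}=\ell^r+H^{(r)}_{r+1}+H^{(r)}_{r+2}+\cdots\]
in which $H^{(r)}_{r+1}$ and $H^{(r)}_{r+2}$ are divisible by $\ell^{r-c}$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the left ideal of differential operators $P=\sum p_\alpha\partial^\alpha$, with $p_\alpha\in\FF$, that annihilate every $h_f$. Let $I$ be the ideal of their principal symbols, viewed as operators in $\eps$ with constant coefficients. We have
\[Ph_f=\sum p_\alpha\partial_\eps^\alpha h_f(s+\eps)\big|_{\eps=0}.\]
By duality in finite dimension, the truncations in degree $\leqslant j$ of elements of $\HH$ are exactly the polynomials orthogonal to the elements of order $\leqslant j$ of $\mathcal J$. Hence the lowest terms of the nonzero elements of $\HH$ are exactly the nonzero homogeneous polynomials annihilated by $I$.

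As $\HH$ is infinite-dimensional, such polynomials exist in arbitrarily high degree. By the Nullstellensatz, $I$ has a nontrivial zero. This is a linear form $\ell\neq0$ all of whose powers are annihilated by $I$. So for every $r$ there is $H\in\HH$ with lowest term $\ell^r$.

Let $\p$ be the ideal generated by the constant vector fields in $\eps$ that annihilate $\ell$. A homogeneous polynomial of degree $N$ annihilated by $\p^d$ is divisible by $\ell^{N-d+1}$, provided $N\geqslant d-1$. It is therefore enough to prove the following claim, and to apply it for $j=1$ and then $j=2$.

\emph{Given $d$ and $j$, there is $d'$, independent of $r$, such that if $H_r,\ldots,H_{r+j-1}$ are annihilated by $\p^d$, then $H$ can be modified in degrees $\geqslant r+j$, within $\HH$, so that $H_{r+j}$ is annihilated by $\p^{d'}$.}

Choose finitely many $P=\sum p_\alpha\partial^\alpha\in\mathcal J$ whose symbols $\bar P$ generate $I$. Taking the Taylor series of $Ph_f=0$ shows that
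\[\sum_\alpha p_\alpha(s+\eps)\,\partial_\eps^\alpha H=0\]
for all $H\in\HH$. One homogeneous component of this equation expresses $\bar PH_{r+j}$ as a combination of derivatives of $H_r,\ldots,H_{r+j-1}$, with coefficients of degree at most $j$ in $\eps$. Hence $\p^{d+j}I$ annihilates $H_{r+j}$.

By the Artin--Rees lemma, there is $d'$ such that $I\cap\p^{d'}\subset\p^{d+j}I$. In each degree, the orthogonal of $I\cap\p^{d'}$ is the sum of the orthogonals of $I$ and of $\p^{d'}$. Thus $H_{r+j}=G+G'$, where $IG=0$ and $\p^{d'}G'=0$. If $G\neq0$, we subtract from $H$ an element of $\HH$ with lowest term $G$. This proves the claim.
\end{proof}

\begin{lemma}\label{nonzero}
The linear form $\ell\big((v\cdot\partial_z)s\big)$ in $v$ is not zero.
\end{lemma}
\begin{proof}
Take $H\in\HH$ with lowest term $\ell^r$, where $r\geqslant2$. The functions $h_f$, and in particular the $s_j$, are linear in $\zeta$. Hence $H(t\,\partial_{\zeta_i}s)$ is an affine function of $t$. Its coefficient of $t^r$ is $\ell(\partial_{\zeta_i}s)^r$, so $\ell(\partial_{\zeta_i}s)=0$ for all $i$. Since the $ds_j$ are independent, the vectors $\partial_{\zeta_i}s$ and $\partial_{z^j}s$ span $\KK^e$. The result follows from $\ell\neq0$.
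\end{proof}

\subsection{The obstruction}
We can now reach a contradiction.

\begin{theorem}\label{abelian}
Every abelian Lie algebra of symmetries of a quantization is finite-dimensional.
\end{theorem}
\begin{proof}
We keep the notation above and choose $X_r\in\FF\otimes\ab$ with $H_{X_r}=H^{(r)}$. We will find $m$ and $a_r\in\FF$, not all zero, such that
\[u=\sum_{r=c+2}^ma_rX_rX_{2m-r}\]
satisfies $\Psi(u)\in(v)^{2m+1}$ and $\widehat\Psi(u)\notin(v)^{2m+1}$. This contradicts Proposition \ref{calculus}.

\emph{The action on symbols.} By (\ref{two}) and the chain rule,
\[L_f=h_f-(\eta\cdot\partial_\zeta)(v\cdot\partial_z)h_f=h_f-\sum_jw_j\partial_jh_f-\sum_{i,j}w_{ij}\partial_i\partial_jh_f,\]
where $w_j,w_{ij}\in\RR$ are linear in $v$ and do not depend on $f$. In particular $L_{f_j}=s_j-w_j$. Introduce further indeterminates $\eps_{ij}$ of degree one. Let $\kappa\colon\FF[[\eps_j,\eps_{ij}]]\to\RR$ be the continuous homomorphism
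\[F\mapsto F(s-w),\qquad\eps_j\mapsto w_j,\qquad\eps_{ij}\mapsto w_{ij}.\]
It maps series of order at least $k$ into $(v)^k$. Expanding $h_f$ and its derivatives around $s-w$, we obtain for every $X\in\FF\otimes\ab$
\[\Psi(X)=\kappa(AH_X),\quad\mbox{where}\quad A=1-\sum_j\eps_j\partial_{\eps_j}-\sum_{i,j}\eps_{ij}\partial_{\eps_i}\partial_{\eps_j}.\]

Let $r\geqslant c+2$. The series $AH^{(r)}$ has order at least $r-1$. Its terms of degree at most $r+1$ involve only $H^{(r)}_r$, $H^{(r)}_{r+1}$ and $H^{(r)}_{r+2}$. By Lemma \ref{contact}, their sum is $\ell^{r-c-2}q_r$, where $q_r$ is a polynomial of degree at most $c+3$. Therefore, for $c+2\leqslant r\leqslant m$,
\[AH^{(r)}\cdot AH^{(2m-r)}\equiv\ell^{2m-2c-4}\,q_rq_{2m-r}\]
modulo terms of degree at least $2m+1$. The products $q_rq_{2m-r}$ lie in the space of polynomials of degree at most $2c+6$, whose dimension does not depend on $m$. For large $m$ there is thus a nontrivial relation $\sum a_rq_rq_{2m-r}=0$. The corresponding element $u$ satisfies $\Psi(u)\in(v)^{2m+1}$.

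\emph{The action on operators.} We substitute $\eta=\tau\zeta$, where $\tau$ is an indeterminate. Set $\Delta=s(z+v,\zeta)-s(z,\zeta)$, which is congruent to $(v\cdot\partial_z)s$ modulo $(v)^2$. Formula (\ref{two}) becomes
\[\L_f=(1+\tau)h_f(s)-\tau h_f(s+\Delta),\]
and in particular $\L_{f_j}=s_j-\tau\Delta_j$. Expanding around $s-\tau\Delta$, we get
\[\widehat\Psi(X)=(1+\tau)H'_X(\tau\Delta)-\tau H'_X\big((1+\tau)\Delta\big),\]
where $H'_X$ is obtained from $H_X$ by evaluating its coefficients at $s-\tau\Delta$. With $\theta=\tau/(1+\tau)$, this gives
\[\widehat\Psi(X_r)\equiv\tau(1+\tau)^r(\theta^{r-1}-1)\,\ell\big((v\cdot\partial_z)s\big)^r\mod(v)^{r+1}.\]
The term of degree $2m$ in $v$ of $\widehat\Psi(u)$ is therefore
\[\tau^2(1+\tau)^{2m}\,\ell\big((v\cdot\partial_z)s\big)^{2m}\sum_{r=c+2}^ma_r\big(1-\theta^{r-1}-\theta^{2m-r-1}+\theta^{2m-2}\big).\]
The monomial $\theta^{r-1}$ occurs only in the summand of index $r$, so the sum is not zero. By Lemma \ref{nonzero}, $\widehat\Psi(u)\notin(v)^{2m+1}$.
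\end{proof}

\section{Transitive algebras of symmetries}
The ground field is again $\C$.

\subsection{Ideals of Witt type}
The algebra $\Vect_1=\C[[t]]\partial_t$ has no abelian subalgebra of dimension two, so it needs a separate argument. We recall that its continuous derivations are inner and that its continuous central extensions are trivial \cite{Fuks}.

\begin{proposition}\label{witt}
A closed transitive algebra $\g$ that has a closed ideal $\w$ topologically isomorphic to $\Vect_1$ admits no equivariant quantization.
\end{proposition}
\begin{proof}
We identify the completed tensor square of $\w$ with $\C[[t,t']]\,\partial_t\otimes\partial_{t'}$. Choose $r$ such that $t^r\C[[t]]\partial_t\subset\g_{(2)}$, and let $E$ be the space of tensors divisible by $(t-t')^{2r}$. This space is stable under the diagonal action of $\Vect_1$. It is therefore stable under $\g$, which acts on $\w$ by inner derivations.

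Consider the continuous $\g$-equivariant map
\[J\colon\sum X_i\otimes Y_i\mapsto\sum j^2X_i\otimes j^2Y_i ,\]
whose values are formal sections of the tensor square of the bundle of $2$-jets of vector fields. Since $(t-t')^{2r}$ lies in the ideal $(t^r,t'^r)$, every element of $J(E)$ vanishes at the origin. By transitivity, a nonzero section that vanishes at the origin has a Lie derivative along $\g$ that vanishes to lower order. As $J(E)$ is $\g$-stable, it follows that $J(E)=0$.

Now write $(t-t')^{2r}\partial_t\otimes\partial_{t'}$ as a finite sum $\sum X_i\otimes Y_i$, which is a nonzero symmetric tensor, and set $u=\sum X_iY_i\in U(\g)$. By (\ref{LX}), the coefficients of $L_XL_Y$ are bilinear expressions in the $2$-jets of $X$ and $Y$ at one point. Hence $u$ annihilates $\S_\delta$. On the other hand, modulo $\O\otimes\D^{\mathrm{op}}+\D\otimes\O$,
\[\varrho(u)\equiv-2\sum X_i\otimes Y_i\not\equiv0 .\]
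We conclude with Lemma \ref{ann}.
\end{proof}

\subsection{The finiteness theorem}
We use the following two results.
\begin{itemize}
\item[a)] A closed transitive subalgebra $\g$ of $\Vect_n$ has a finite chain of closed ideals $\g=I_0\supset\cdots\supset I_l=0$ in which each quotient is either abelian or isomorphic to $\Sigma\widehat\otimes\C[[t_1,\ldots,t_d]]$, where $d\geqslant0$ and $\Sigma$ is a simple linearly compact Lie algebra \cite[\S\S6--7]{Gui68}.
\item[b)] An infinite-dimensional simple linearly compact Lie algebra is one of \'E.~Cartan's algebras of all, divergence-free, Hamiltonian or contact formal vector fields \cite{Gui70}.
\end{itemize}

\begin{theorem}\label{finite}
If a transitive Lie algebra $\g\subset\Vect_n$ admits an equivariant quantization $\S_\delta\to\D_{\lambda,\mu}$ for some $\lambda$ and $\mu$, then $\g$ is finite-dimensional.
\end{theorem}
\begin{proof}
We may replace $\g$ by its closure. Suppose that it is infinite-dimensional. In the chain a), let $I$ be the last infinite-dimensional ideal, and let $\ff$ be the next one, which is finite-dimensional.

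Assume first that $I/\ff$ has an infinite-dimensional abelian subalgebra, with preimage $\bb\subset I$. Choose $r$ such that $\ff\cap\g_{(2r)}=0$. Then $\bb\cap\g_{(r)}$ is abelian and has finite codimension in $\bb$. This contradicts Theorem \ref{abelian}.

So $I/\ff$ is not abelian. We also have $d=0$, since otherwise $X\otimes\C[[t_1]]$ would be an infinite-dimensional abelian subalgebra for any nonzero $X\in\Sigma$. Every algebra in b) other than $\Vect_1$ contains such a subalgebra as well. In the first two series one takes the fields $f(t_1)\partial_{t_2}$. In the last two one takes the fields whose generating function depends only on the first Darboux coordinate. Hence $I/\ff\cong\Vect_1$.

The centralizer $\cc$ of $\ff$ in $I$ is a closed ideal of $\g$ and has finite codimension in $I$. It therefore maps onto the simple algebra $\Vect_1$, with central kernel $\cc\cap\ff$. This extension splits, so $[\cc,\cc]$ is a closed ideal of $\g$ isomorphic to $\Vect_1$. This contradicts Proposition \ref{witt}.
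\end{proof}

\section{Algebraic vector fields}
\subsection{The setting}\label{setting}
Let $M$ be a smooth irreducible algebraic variety of dimension $n$. Let $\g$ be a Lie algebra of regular vector fields on $M$ that is transitive at a point $x_0$. Taylor expansion at $x_0$ embeds $\g$ in $\Vect_n$, and we assume that a $\g$-equivariant quantization exists there. By Theorem \ref{finite}, $\g$ is finite-dimensional. After shrinking $M$, we may assume that it is affine, that it has \'etale coordinates $x^1,\ldots,x^n$, and that $\g$ is transitive everywhere.

We fix a subalgebra $\n\subset\g$ such that $\ad X$ is nilpotent on $\g$ for every $X\in\n$. It is nilpotent by Engel's theorem. If $X\in\n$ vanishes at $x$, then its linear part at $x$ is induced by $\ad X$, up to sign. Consequently
\begin{equation}\label{notwist}
X\in\n,\ X(x)=0\quad\Longrightarrow\quad\dive X(x)=0 .
\end{equation}

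Let $h_X=\sum X^i\xi_i$ be the Hamiltonian of $X$. The moment map $\Phi\colon T^*M\to\n^*$ is given by $\Phi(p)(X)=h_X(p)$. We denote by $T_p\subset\n^*$ the image of $d\Phi_p$. It contains $\Phi(p)$, because $\Phi$ is linear on the fibers.

\begin{definition}
The \emph{tangential variety} $\Tan$ is the Zariski closure of $\bigcup_pT_p$. The \emph{secant variety} $\Sec$ is the Zariski closure of the set of sums $\Phi(p)+\Phi(p')$.
\end{definition}
Since $\Phi$ is $\n$-equivariant, both varieties are stable under the coadjoint group $N$ of $\n$.

\subsection{The orbit method}
We recall three facts about a nilpotent Lie algebra $\n$.
\begin{itemize}
\item[a)] For $\varphi\in\n^*$, the annihilator $I(\varphi)$ of $U(\n)\otimes_{U(\bb)}\C_\varphi$ is the same for all polarizations $\bb$ of $\varphi$ \cite[\S6.1]{Dix}.
\item[b)] The annihilator of the module induced from a module $V$ over a subalgebra is the largest two-sided ideal contained in $U(\n)\Ann V$ \cite[\S5.1]{Dix}.
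\item[c)] The map $\varphi\mapsto I(\varphi)$ induces a homeomorphism from $\n^*/N$ onto the space of primitive ideals of $U(\n)$ \cite{Con} (see also \cite{Mat}). In particular, if $\Omega\subset\n^*$ is closed and $N$-stable, and if $I(\varphi)\supset\bigcap_{\psi\in\Omega}I(\psi)$, then $\varphi\in\Omega$.
\end{itemize}
The next lemma is a standard consequence, and we include its proof.

\begin{lemma}\label{induced}
For every subalgebra $\m\subset\n$, the annihilator of $U(\n)\otimes_{U(\m)}\C$ is $\bigcap_{\varphi\in\m^\perp}I(\varphi)$.
\end{lemma}
\begin{proof}
We use induction on the codimension of $\m$, the case $\m=\n$ being clear. Let $\n'$ be an ideal of codimension one that contains $\m$. By b) and the Poincar\'e--Birkhoff--Witt theorem, induction of annihilators commutes with intersections. It is thus enough to show the following. If $\varphi'\in\n'^*$ and $\bb'$ is a suitable polarization of $\varphi'$, then the annihilator of $U(\n)\otimes_{U(\bb')}\C_{\varphi'}$ is the intersection of the $I(\varphi)$ over the extensions $\varphi$ of $\varphi'$.

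Take Vergne's polarizations \cite[\S1.12]{Dix} for a flag of ideals passing through $\n'$. The stabilizer $\n^\varphi$ depends only on $\varphi'$, and $\bb=\bb'+\n^\varphi$ polarizes every extension $\varphi$. If $\bb=\bb'$, we are done. Otherwise $U(\bb)\otimes_{U(\bb')}\C_{\varphi'}$ is a polynomial ring in one variable, on which $\bb'$ acts by $\varphi'$. Its annihilator is the intersection of the kernels of the characters $\varphi|_\bb$, and we conclude by inducing to $\n$.
\end{proof}

\begin{proposition}\label{sectan}
We have $\Sec\subset\Tan$.
\end{proposition}
\begin{proof}
Suppose that $\n$ acts on the regular functions of a smooth affine variety $Z$ by first order operators $X_Z+c_X$, where $c_X(z)=0$ whenever $X_Z(z)=0$. Let $\n_z$ be the isotropy algebra of $z$. In the dual module, the evaluation at $z$ is annihilated by $\n_z$. It generates a copy of $U(\n)\otimes_{U(\n_z)}\C$, because the monomials in a complement of $\n_z$ have independent principal symbols at $z$. The evaluations separate functions. By Lemma \ref{induced}, the annihilator of the dual module is therefore
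\begin{equation}\label{annZ}
\bigcap_{z\in Z}\ \bigcap_{\varphi\in\n_z^\perp}I(\varphi).
\end{equation}

We apply this to two actions, both of which satisfy the hypothesis by (\ref{notwist}). The first is the action (\ref{LX}) on $Z=T^*M$. Here $\n_p=\{X\colon dh_X(p)=0\}$, so that $\n_p^\perp=T_p$. The second is the action of $L^\mu_X\otimes1+1\otimes L^{1-\lambda}_X$ on $Z=M\times M$, which is obtained from $\varrho$ by transposing the second factor. Here $\n_{(x,x')}^\perp=\Phi(T^*_xM)+\Phi(T^*_{x'}M)$.

A regular differential operator vanishes if and only if its Taylor expansion at one point does. By Lemma \ref{ann}, the annihilator of the first action is thus contained in that of the second, and the same holds for the dual modules. Formula (\ref{annZ}) now gives
\[\bigcap_{\psi\in\Tan}I(\psi)\subset I\big(\Phi(p)+\Phi(p')\big)\quad\mbox{for all }p,p'\in T^*M .\]
The result follows from c).
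\end{proof}

\subsection{Osculating spaces}
The next step adapts the classical argument on third fundamental forms \cite{GH,Lan}.

\begin{proposition}\label{osc}
For generic $p\in T^*M$, the only $X\in\n$ whose Hamiltonian $h_X$ has a vanishing $2$-jet at $p$ is $X=0$.
\end{proposition}
\begin{proof}
We use $(x,\xi)$ as local analytic coordinates. Let $T^{(2)}_p\subset\n^*$ be the span of the derivatives of $\Phi$ of order at most two at $p$. We must show that $T^{(2)}_p=\n^*$ for generic $p$.

The differential of the map $(p,w)\mapsto d\Phi_p(w)$ has image
\[T_{p,w}=T_p+d^2\Phi_p(w,\cdot)\subset T_p^{(2)} .\]
We take $(p,w)$ generic, so that $\dim T_{p,w}=\dim\Tan$. The differential of $(p,p')\mapsto\Phi(p)+\Phi(p')$ has image $T_p+T_{p'}$. By Proposition \ref{sectan}, $\dim(T_p+T_{p'})\leqslant\dim T_{p,w}$ for all $p'$.

Take $p'=p+tw$ with $t\neq0$ small. For every vector $w'$, the space $T_p+T_{p'}$ contains
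\[d\Phi_p(w'),\qquad\frac{d\Phi_{p'}(w')-d\Phi_p(w')}{t},\qquad
\frac{\Phi(p')-\Phi(p)-\frac t2\big(d\Phi_p(w)+d\Phi_{p'}(w)\big)}{t^3}.\]
As $t\to0$, these vectors tend to $d\Phi_p(w')$, $d^2\Phi_p(w,w')$ and $-\frac1{12}d^3\Phi_p(w,w,w)$. The rank cannot increase in the limit, and the limits of the first two kinds already span $T_{p,w}$. Hence
\[d^3\Phi_p(w,w,w)\in T_{p,w}\subset T^{(2)}_p .\]
By polarization, all third derivatives of $\Phi$ lie in $T^{(2)}_p$ for generic $p$. The space $T^{(2)}_p$ is therefore locally constant on a dense open set, and so it contains the image of $\Phi$. This image spans $\n^*$, since $X\mapsto h_X$ is injective.
\end{proof}

\subsection{The bounds}
We can now prove the second main result.

\begin{theorem}\label{order}
Let $\g$ be a Lie algebra of algebraic vector fields in dimension $n$ that is transitive at a point. If $\g$ admits an equivariant quantization at that point for some $\lambda$ and $\mu$, then
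\[\g_{(2)}=0\qquad\mbox{and}\qquad\dim\g\leqslant\tfrac32\,n(n+1).\]
\end{theorem}
\begin{proof}
We are in the situation of Section \ref{setting}. Let $X\in\g$ have a vanishing $2$-jet at some $x\in M$. For every $Y\in\g$, the operators $\ad X$ and $\ad X\ad Y$ strictly raise the filtration of $\g$ by order of vanishing at $x$, so they are nilpotent. Thus $X$ lies in the kernel of the Killing form, hence in the radical of $\g$. An $\ad$-nilpotent element of the radical belongs to the largest nilpotent ideal $\n$.

The $2$-jet of $h_X$ vanishes at every point of $T^*_xM$. If $x$ is generic, Proposition \ref{osc} applied to $\n$ gives $X=0$. The local flows of $\g$ preserve $\g$ and act transitively on $M$, so the same holds at $x_0$. This proves that $\g_{(2)}=0$.

It follows that $\g_{(1)}$ is abelian, and its elements are $\ad$-nilpotent. We apply Proposition \ref{osc} again, this time to $\n=\g_{(1)}$. Let $b$ be the generic rank of this algebra and let $a=n-b$. Near a generic point, there are analytic coordinates $(z,y)$ in which its elements read $f(z)\cdot\partial_y$, with Hamiltonians $\eta\cdot f(z)$. The $2$-jet of such a Hamiltonian at a point is determined by $f$, $df$ and $\eta\cdot d^2f$ at that point. Hence
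\[\dim\g_{(1)}\leqslant b+ab+\tfrac12a(a+1)\leqslant\tfrac12n(n+1).\]
Since $\dim\g/\g_{(1)}\leqslant n+n^2$, the result follows.
\end{proof}

\subsection{Consequences and limitations}
Theorem \ref{finite} excludes a canonical quantization for every class of structures that contains a homogeneous model with an infinite-dimensional algebra of formal symmetries. Theorem \ref{order} also excludes geometries of finite type and higher order. For instance, the point symmetries of the equation $y^{(k)}=0$, acting on the plane, include $z^3\partial_y$ when $k\geqslant4$. They therefore admit no equivariant quantization. For $G$-structures the conclusion takes the following form.

\begin{corollary}\label{Gstr}
Let $G\subset GL(n,\R)$ be a Lie subgroup with Lie algebra $\mathfrak l$. If the flat $G$-structure on $\R^n$ has a quantization that is invariant under its local automorphisms, then the second prolongation $\mathfrak l^{(2)}$ is zero.
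\end{corollary}
\begin{proof}
The polynomial infinitesimal automorphisms form the transitive algebra $\R^n\oplus\mathfrak l\oplus\mathfrak l^{(1)}\oplus\mathfrak l^{(2)}\oplus\cdots$. The elements of $\mathfrak l^{(2)}$ are cubic vector fields. We apply Theorem \ref{order} to the complexification.
\end{proof}

Our conditions are necessary, but they are not sufficient.

\begin{proposition}\label{example}
The algebra spanned by $\partial_z$, $\partial_y$, $z\partial_y$ and $z^2\partial_y$ on the plane admits no equivariant quantization.
\end{proposition}
\begin{proof}
We use (\ref{two}). An equivariant $Q$ has constant coefficients, so its entries are polynomials in $\pi=\partial_z$ and $\zeta$. We denote by a prime the derivative with respect to $\pi$. The dilations of $z$ and of $y$ normalize the algebra, so we may replace $Q$ by its component of weight zero. Then
\[Q\xi^3=\sum_{r=0}^3c_r(\pi v)^r\xi^3/r!,\qquad c_0=1 .\]
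The field $z\partial_y$ acts by $B=z\zeta-\eta v$ on both modules. This gives $Q\eta v=\eta vQ+\zeta Q'$, and hence
\[Q\eta^2v^2=\eta^2v^2Q+2\zeta\eta vQ'+\zeta^2Q''.\]
For $f=z^2$ we have $\zeta L_f=B^2-\eta^2v^2$ and $\zeta\L_f=B^2-\eta(\eta+\zeta)v^2$. So $Q\eta^2v^2=\eta(\eta+\zeta)v^2Q$. Comparing the two expressions, we find
\[2\eta vQ'+\zeta Q''=\eta v^2Q .\]
Apply this to $\xi^3$. The terms in $\eta$ give $c_1=\frac12$ and $c_2=\frac14$, while the terms in $\zeta$ give $c_2=0$.
\end{proof}

\begin{remark}
Three questions are not settled here.
\begin{itemize}
\item[a)] The dimension bound is attained for $n=1$. We do not know whether $\frac32n(n+1)$ can be replaced in general by $n(n+2)$, the dimension of the projective algebra.
\item[b)] Algebraicity is used in Proposition \ref{osc} to compute dimensions of Zariski closures from ranks of differentials. We do not know whether Theorem \ref{order} holds without it.
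\item[c)] Our proofs are for Lie algebras. For the superalgebras that generalize those of \cite{MR}, the variables $\zeta_i$ of Section \ref{secab} may be odd, and the field $\KK$ is then not available.
\end{itemize}
\end{remark}

\end{document}
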